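# Effective Lindblad operators for open quantum systems valid at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the effective operator formalism of Reiter and Sørensen to arbitrarily long times. For every finite-dimensional system with decaying excited states and a drive of strength $\epsilon$, we construct a time-independent ground-state master equation of Lindblad form whose error is $O(\epsilon^2)$ uniformly in time. The effective evolution may have many steady states, persistent oscillations, or widely separated relaxation times. An example shows that the original operators can have an error of order one, and that no Lindblad equation can improve on the order $\epsilon^2$. We extend the result to periodic driving and to arbitrary analytically perturbed master equations.

## I. Introduction

Effective master equations are often used to predict the fate of an open quantum system at long times, for instance which state it prepares or how long it stores a coherence. Such an equation should meet two demands. It should be of Lindblad form, so that it describes a physical process in terms of a Hamiltonian and quantum jumps. It should also remain accurate for as long as the system evolves.

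For weakly driven systems, Reiter and Sørensen [1] eliminated the excited states to second order in the drive and obtained an equation which meets the first demand. It need not meet the second. Whatever is conserved at second order may be destroyed by processes of higher order, and these then determine the final state.

Higher orders can be computed systematically [2,3], and Burgarth et al. [4] have summed them to a generator which is accurate at all times. They also showed that such a generator cannot in general be given Lindblad form. The conjecture [3] that a suitable parametrization of the slow states restores this form at every order was refuted by Tokieda et al. [5]. Conversely, the known reductions which preserve complete positivity have error bounds for finite times [6–8], or control long times through a gap of the approximate generator [9,10]. Long-time accuracy and complete positivity have therefore been described as a tradeoff [7].

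In this paper we show that both demands can always be met. The exact slow generator need not be physical, but its leading term is. The same holds for the evolution of the states which survive that leading term, and so on through all time scales. We show that these terms can be assembled into a single Lindblad equation in which the fast terms leave the slow evolution exactly intact.

## II. Aim of this paper

We first state the main result. A finite-dimensional Hilbert space is divided into $d$ ground states and any number of excited states, with projectors $P_g$ and $P_e$. The system evolves according to

$$
\dot\rho=\mathcal L\rho=-i\left[H_g+H_e+\epsilon(V_++V_-),\rho\right]+\sum_k\mathcal D[L_k]\rho , \tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The drive is $V_+=P_eV_+P_g=V_-^\dagger$, and the decay operators obey $L_k=P_gL_kP_e$. We write the ground-state Hamiltonian as $H_g=H_0+\epsilon^2h$, which covers both perturbative ($H_0=0$) and nonperturbative ground-state coupling.

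Our only further assumption is that all excited states decay. This means that on the excited subspace the eigenvalues of

$$
H_{\rm NH}=H_e-\frac i2\sum_kL_k^\dagger L_k
$$

have negative imaginary parts. For $H_0=0$, the generator $\mathcal L_{\rm RS}$ of Ref. [1] has the operators

$$
H_{\rm RS}=\epsilon^2h-\frac{\epsilon^2}{2}V_-\left[H_{\rm NH}^{-1}+(H_{\rm NH}^{-1})^\dagger\right]V_+,\qquad
L_{\rm RS}^k=\epsilon L_kH_{\rm NH}^{-1}V_+ . \tag{2}
$$

For $\rho$ in the ground subspace, let $\Phi_t(\rho)=P_g\,e^{t\mathcal L}(\rho)\,P_g$ be the exact ground-state evolution. We measure errors in the diamond norm.

**Main result.** *There is a ground-state generator of Lindblad form*

$$
\mathcal L_{\rm eff}=-i[H_{\rm eff}(\epsilon),\,\cdot\,]+\sum_{j=1}^{J}\epsilon^{2n_j}\sum_k\mathcal D[A_{jk}] \tag{3}
$$

*and there are constants $C,\epsilon_0>0$ such that*

$$
\left\|\Phi_t-e^{t\mathcal L_{\rm eff}}\right\|\le C\epsilon^2\qquad\text{for all }t\ge0,\quad 0<\epsilon<\epsilon_0 . \tag{4}
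$$

*Here $H_{\rm eff}$ is Hermitian and analytic in $\epsilon^2$, the operators $A_{jk}$ are independent of $\epsilon$, and $1\le n_1<\dots<n_J$ are integers with $J<d^2$. If $H_0=0$, then $\mathcal L_{\rm eff}-\mathcal L_{\rm RS}$ is of order $\epsilon^4$ and is itself of Lindblad form.*

The operators of Eq. (2) are thus kept. They are supplemented by a small Hamiltonian correction and by finitely many weaker decay processes. The order in Eq. (4) is optimal: there is a system with $d=4$ for which every Lindblad generator has a worst-case error of at least a constant times $\epsilon^2$.

We derive Eqs. (3) and (4) in Secs. III A–E and prove their optimality in Sec. III F. Section IV contains three extensions, and Sec. V a comparison with other methods. Readers mainly interested in the physics may begin with the example in Sec. III F.

## III. Derivation of the effective operators

### A. Projection onto the nondecaying states

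The states which survive a dissipative process are in general described by block-diagonal matrices. We therefore work with an *algebra* $\mathcal A$, meaning a finite direct sum of full matrix algebras. A *channel* is a completely positive trace-preserving map. We call $\mathcal G$ a *Lindblad generator* if $e^{t\mathcal G}$ is a channel for all $t\ge0$, and *Hamiltonian* if $\mathcal G=-i[H,\cdot\,]$ with $H=H^\dagger\in\mathcal A$. All estimates $O(\cdot)$ and $o(\cdot)$ are uniform in $t\ge0$.

We use four standard facts.

(i) $\mathcal G$ is a Lindblad generator if and only if

$$
\mathcal G(x)=\Psi(x)+kx+xk^\dagger,\qquad \Psi^\dagger(1)+k+k^\dagger=0, \tag{5}
$$

with $\Psi$ completely positive on $\mathcal A$ and $k\in\mathcal A$ [11]. We take the Kraus operators which map a block to itself to be traceless, and the trace of each block of $k$ to be real. Then $\Psi$ and $k$ are unique and depend real-linearly on $\mathcal G$.

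(ii) The eigenvalues of a Lindblad generator $\mathcal G$ have nonpositive real parts, and the purely imaginary ones, including zero, are semisimple. The spectral projection $\mathcal E$ onto the latter is a limit of channels $e^{t_n\mathcal G}$ with $t_n\to\infty$. Like every idempotent channel, it factorizes as

$$
\mathcal E=\mathcal J\mathcal R,\qquad \mathcal R\mathcal J={\rm id}_{\mathcal B}, \tag{6}
$$

with an algebra $\mathcal B$ and channels $\mathcal R:\mathcal A\to\mathcal B$ and $\mathcal J:\mathcal B\to\mathcal A$ [12]. Explicit forms are given in Ref. [7].

(iii) If $e^{t\mathcal G}$ is a channel for all real $t$, it is a group of automorphisms and $\mathcal G$ is Hamiltonian. This applies whenever $\mathcal E={\rm id}$, since then $e^{-t\mathcal G}=\lim_n e^{(t_n-t)\mathcal G}$.

(iv) A unital completely positive map $\phi$ obeys $\phi(a^\dagger a)\ge\phi(a)^\dagger\phi(a)$. If equality holds, then $\phi(ya)=\phi(y)\phi(a)$ for all $y$ [13].

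### B. Exact slow evolution

We next recall the separation of slow and fast modes in analytic perturbation theory [4,14]. Let $\mathcal K(\eta)$ be a family of linear maps on $\mathcal A$, analytic at $\eta=0$. Assume that $\mathcal G=\mathcal K(0)$ is a Lindblad generator and that $e^{t\mathcal K}=O(1)$ for small $\eta>0$.

Choose a contour in a half-plane ${\rm Re}\,z\le-c<0$ which encloses the decaying eigenvalues of $\mathcal G$, and set

$$
\mathcal F_t(\eta)=\frac1{2\pi i}\oint e^{tz}\,[z-\mathcal K(\eta)]^{-1}dz,\qquad \mathcal E_\eta={\rm id}-\mathcal F_0(\eta).
$$

On a fixed complex disk around $\eta=0$, the map $\mathcal F_t$ is analytic and bounded by a constant times $e^{-ct}$. The projection $\mathcal E_\eta=\mathcal E+O(\eta)$ commutes with $\mathcal K$ and has the rank of $\mathcal E$. We define

$$
\mathcal W=\mathcal E_\eta\mathcal J\,(\mathcal R\mathcal E_\eta\mathcal J)^{-1},\qquad \mathcal M=\mathcal R\mathcal K\mathcal W , \tag{7}
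$$

and call $\mathcal M$ the *slow generator* of $\mathcal K$. It acts on $\mathcal B$ and is analytic in $\eta$.

The map $\mathcal W=\mathcal J+O(\eta)$ takes $\mathcal B$ onto the range of $\mathcal E_\eta$, and $\mathcal R\mathcal W={\rm id}$. It follows that $\mathcal K\mathcal W=\mathcal W\mathcal M$ and $\mathcal E_\eta=\mathcal W\mathcal R\mathcal E_\eta$. Therefore

$$
e^{t\mathcal M}=\mathcal Re^{t\mathcal K}\mathcal W=\mathcal Re^{t\mathcal K}\mathcal J+O(\eta), \tag{8}
$$

$$
e^{t\mathcal K}=\mathcal We^{t\mathcal M}\mathcal R\mathcal E_\eta+\mathcal F_t(\eta). \tag{9}
$$

Since $e^{t\mathcal M}$ is bounded by Eq. (8), we can expand the other factors in Eq. (9) to find

$$
e^{t\mathcal K}=\mathcal Je^{t\mathcal M}\mathcal R+e^{t\mathcal G}({\rm id}-\mathcal E)+O(\eta). \tag{10}
$$

Up to $O(\eta)$, the evolution at all times is thus fixed by $\mathcal G$ and $\mathcal M$. We will use the remaining freedom in $\mathcal K$ to restore complete positivity.

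### C. Lifting of Lindblad operators

Given a Lindblad generator $\mathcal N$ on $\mathcal B$, we need a Lindblad generator on $\mathcal A$ which reproduces it exactly on the surviving states. An approximate lift would not suffice, since its error could exceed the rates on slower time scales.

Write $\mathcal N$ in the form (5) and define

$$
\Lambda(\mathcal N)\,\rho=\mathcal J\Psi\mathcal R(\rho)+\mathcal R^\dagger(k)\,\rho+\rho\,\mathcal R^\dagger(k)^\dagger . \tag{11}
$$

The first term is completely positive, and

$$
\Lambda(\mathcal N)^\dagger(1)=\mathcal R^\dagger\left[\Psi^\dagger(1)+k+k^\dagger\right]=0 .
$$

Hence $\Lambda(\mathcal N)$ is a Lindblad generator. The map $\Lambda$ is real-linear and takes Hamiltonian generators to Hamiltonian generators. We now show that

$$
\Lambda(\mathcal N)\,\mathcal J=\mathcal J\mathcal N . \tag{12}
$$

Let $b\in\mathcal B$ and $a=\mathcal R^\dagger(b)$. The maps $\mathcal R^\dagger$ and $\mathcal J^\dagger$ are unital and completely positive, and $\mathcal J^\dagger\mathcal R^\dagger={\rm id}$. Applying (iv) twice gives

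$$
b^\dagger b=\mathcal J^\dagger\mathcal R^\dagger(b^\dagger b)\ \ge\ \mathcal J^\dagger(a^\dagger a)\ \ge\ \mathcal J^\dagger(a)^\dagger\mathcal J^\dagger(a)=b^\dagger b .
$$

Equality holds throughout, so $\mathcal J^\dagger(ya)=\mathcal J^\dagger(y)\,b$ for all $y\in\mathcal A$. For $x\in\mathcal B$ we then have

$$
{\rm tr}[y\,a\,\mathcal J(x)]={\rm tr}[\mathcal J^\dagger(y)\,bx]={\rm tr}[y\,\mathcal J(bx)] .
$$

Thus $\mathcal R^\dagger(b)\mathcal J(x)=\mathcal J(bx)$. Inserting this identity and its Hermitian conjugate into Eq. (11), with $b=k$, proves Eq. (12).

To treat oscillations we also need the lift to respect symmetries. Let $\mathfrak t$ be a real vector space of mutually commuting Hamiltonian generators on $\mathcal A$, all of which commute with $\mathcal G$ and hence with $\mathcal E$. For $\mathcal T\in\mathfrak t$, the map $\mathcal T_{\mathcal B}=\mathcal R\mathcal T\mathcal J$ obeys

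$$
\mathcal T\mathcal J=\mathcal J\mathcal T_{\mathcal B},\qquad \mathcal R\mathcal T=\mathcal T_{\mathcal B}\mathcal R . \tag{13}
$$

It is Hamiltonian by (iii), because $e^{t\mathcal T_{\mathcal B}}=\mathcal Re^{t\mathcal T}\mathcal J$. These maps form a commuting space $\mathfrak t_{\mathcal B}$.

The closure of $\{e^{\mathcal T}:\mathcal T\in\mathfrak t\}$ is a compact group of unitary conjugations $g$. We average over it with the Haar measure,

$$
\bar\Lambda(\mathcal N)=\int g^{-1}\Lambda(\mathcal N)\,g\;dg . \tag{14}
$$

The map $\bar\Lambda$ is again real-linear and preserves both Lindblad and Hamiltonian form, and its values commute with $\mathfrak t$. If $\mathcal N$ commutes with $\mathfrak t_{\mathcal B}$, Eq. (13) shows that each integrand satisfies Eq. (12). Then so does $\bar\Lambda(\mathcal N)$.

### D. Recursion over the time scales

We call an analytic family $\mathcal K(\eta)$ *nearly physical* if $e^{t\mathcal K}$ lies within $O(\eta)$ of the set of channels for small $\eta>0$. We call a family *layered* if it has the form

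$$
\mathcal K'(\eta)=-i[H(\eta),\cdot\,]+\sum_{j=1}^J\eta^{p_j}\mathcal G_j , \tag{15}
$$

with $H(\eta)$ Hermitian and analytic, integers $0\le p_1<\dots<p_J$, and fixed Lindblad generators $\mathcal G_j$. If $\mathcal K'$ is layered, so is $\mathcal K'-\mathcal K'(0)$, and both are Lindblad generators for $\eta\ge0$.

**Proposition.** *For every nearly physical family $\mathcal K$ on $\mathcal A$ there is a layered family $\mathcal K'$ with $J<\dim\mathcal A$ and*

$$
e^{t\mathcal K'}=e^{t\mathcal K}+O(\eta). \tag{16}
$$

*If $\mathcal K$ commutes with a real vector space $\mathfrak t$ of mutually commuting Hamiltonian generators, then $\mathcal K'$ can be chosen to commute with $\mathfrak t$.*

Letting $\eta\to0$ at fixed $t$, we see that Eq. (16) implies $\mathcal K'(0)=\mathcal K(0)$.

*Proof.* We use induction on $\dim\mathcal A$ and, for fixed $\mathcal A$, downward induction on $\dim\mathfrak t\le\dim\mathcal A$.

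*Step 1: Removing the symmetry and rescaling time.* Let $\mathcal T(\eta)$ be the orthogonal projection of $\mathcal K(\eta)$ onto $\mathfrak t$, for any fixed real inner product. If $\mathcal K=\mathcal T$ identically, we take $\mathcal K'=\mathcal K$. Otherwise analyticity gives

$$
\mathcal K=\mathcal T+\eta^p\mathcal K_1,\qquad p\ge0,
$$

where $\mathcal G=\mathcal K_1(0)$ is nonzero and orthogonal to $\mathfrak t$.

The family $\mathcal K_1$ commutes with $\mathfrak t$. It is nearly physical, because $e^{t\eta^p\mathcal K_1}=e^{-t\mathcal T}e^{t\mathcal K}$ and $e^{-t\mathcal T}$ is a unitary conjugation. The set of channels is closed, so $e^{t\mathcal G}=\lim_{\eta\to0}e^{t\mathcal K_1}$ is a channel. Hence $\mathcal G$ is a Lindblad generator. For $\dim\mathcal A=1$ there is no nonzero Lindblad generator, which starts the induction.

It suffices to find a suitable $\mathcal K_1'$ for $\mathcal K_1$, since we can then take $\mathcal K'=\mathcal T+\eta^p\mathcal K_1'$. We distinguish two cases according to the projection $\mathcal E$ of $\mathcal G$.

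*Step 2: The leading term is unitary, $\mathcal E={\rm id}$.* By (iii), $\mathcal G$ is Hamiltonian. Let $\Pi_\nu$ be its eigenprojections, and let $\Pi_\nu(\eta)$ be the spectral projections of $\mathcal K_1(\eta)$ onto the corresponding groups of eigenvalues. The analytic map

$$
\mathcal U=\sum_\nu\Pi_\nu(\eta)\,\Pi_\nu={\rm id}+O(\eta)
$$

commutes with $\mathfrak t$ and obeys $\Pi_\nu(\eta)\,\mathcal U=\mathcal U\,\Pi_\nu$. Therefore $\mathcal K_2=\mathcal U^{-1}\mathcal K_1\mathcal U$ commutes with every $\Pi_\nu$, and thus with the space $\mathfrak t+\mathbb R\mathcal G$. Moreover $e^{t\mathcal K_2}=e^{t\mathcal K_1}+O(\eta)$, so $\mathcal K_2$ is nearly physical.

The space $\mathfrak t+\mathbb R\mathcal G$ consists of commuting Hamiltonian generators and is strictly larger than $\mathfrak t$. The induction hypothesis provides a layered family for $\mathcal K_2$, which we take as $\mathcal K_1'$.

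*Step 3: The leading term is dissipative, $\mathcal E\ne{\rm id}$.* Now $\dim\mathcal B<\dim\mathcal A$. The slow generator $\mathcal M$ of $\mathcal K_1$ is nearly physical by Eq. (8). It commutes with $\mathfrak t_{\mathcal B}$ by Eqs. (7) and (13). The induction hypothesis provides a layered $\mathcal M'$ which commutes with $\mathfrak t_{\mathcal B}$ and obeys

$$
e^{t\mathcal M'}=e^{t\mathcal M}+O(\eta),\qquad \mathcal M'(0)=\mathcal M(0)=\mathcal R\mathcal G\mathcal J .
$$

We define

$$
\mathcal K_1'=\mathcal G+\bar\Lambda\big(\mathcal M'-\mathcal M'(0)\big). \tag{17}
$$

This family is layered, has at most one more layer than $\mathcal M'$, commutes with $\mathfrak t$, and equals $\mathcal G$ at $\eta=0$. From $\mathcal G\mathcal J=\mathcal J\mathcal M'(0)$ and Eq. (12) we obtain the exact relation

$$
\mathcal K_1'\,\mathcal J=\mathcal J\mathcal M' .
$$

For small $\eta$ the spectrum of $\mathcal M'$ lies near the imaginary axis, outside the contour of Sec. III B. For the family $\mathcal K_1'$ we therefore have $\mathcal F_0\mathcal J=0$ and $\mathcal W=\mathcal J$, so its slow generator is exactly $\mathcal M'$. Applying Eq. (10) to both $\mathcal K_1'$ and $\mathcal K_1$ gives

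$$
e^{t\mathcal K_1'}-e^{t\mathcal K_1}=\mathcal J\big(e^{t\mathcal M'}-e^{t\mathcal M}\big)\mathcal R+O(\eta)=O(\eta).\qquad\blacksquare
$$

### E. Elimination of the excited states

We return to Eq. (1), which we write as $\mathcal L=\mathcal L_0+\epsilon\mathcal V+\epsilon^2\mathcal H$ with $\mathcal V=-i[V_++V_-,\cdot\,]$ and $\mathcal H=-i[h,\cdot\,]$.

The generator $\mathcal L_0$ is triangular with respect to the blocks $\rho_{gg},\rho_{eg},\rho_{ge},\rho_{ee}$. It acts unitarily on the first block, and the other three decay by our assumption on $H_{\rm NH}$. For $\mathcal L_0$, the algebra $\mathcal B$ therefore consists of all ground-state operators, and $\mathcal J$ is the inclusion. We apply Sec. III B with $\epsilon$ as the parameter. With $\mathcal P\rho=P_g\rho P_g$, Eq. (9) becomes

$$
\Phi_t=(\mathcal P\mathcal W)\,e^{t\mathcal M}\,(\mathcal R\mathcal E_\epsilon\mathcal J)+\mathcal P\mathcal F_t(\epsilon)\mathcal J . \tag{18}
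$$

Let $\mathcal Z$ denote conjugation by $P_g-P_e$. Then $\mathcal Z\mathcal L(\epsilon)\mathcal Z=\mathcal L(-\epsilon)$, while $\mathcal Z\mathcal J=\mathcal J$, $\mathcal P\mathcal Z=\mathcal P$, and $\mathcal R\mathcal Z=\mathcal R$. Consequently $\mathcal M$, the two factors in parentheses, and the last term of Eq. (18) are all even in $\epsilon$. From their values at $\epsilon=0$ we obtain

$$
\mathcal P\mathcal W={\rm id}+O(\epsilon^2),\qquad \mathcal R\mathcal E_\epsilon\mathcal J={\rm id}+O(\epsilon^2),\qquad \mathcal P\mathcal F_t\mathcal J=O(\epsilon^2e^{-ct}). \tag{19}
$$

Hence $\Phi_t=e^{t\mathcal M}+O(\epsilon^2)$.

The same argument with $\mathcal R$ in place of $\mathcal P$ shows that $e^{t\mathcal M}$ is within $O(\epsilon^2)$ of the channel $\mathcal Re^{t\mathcal L}\mathcal J$. Thus $\mathcal M$ is a nearly physical family in the variable $\eta=\epsilon^2$. The Proposition with $\mathfrak t=\{0\}$ now gives a layered $\mathcal L_{\rm eff}$ which satisfies Eq. (4). Its value at $\epsilon=0$ is $-i[H_0,\cdot\,]$, so it has the form (3).

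It remains to identify the lowest order for $H_0=0$. In this case $\mathcal R\mathcal L_0=0$. We expand $\mathcal L\mathcal W=\mathcal W\mathcal M$ and $\mathcal R\mathcal W={\rm id}$ in powers of $\epsilon$, with $\mathcal W_0=\mathcal J$ and $\mathcal W_{-1}=0$. For $n\ge1$ this gives $\mathcal R\mathcal W_n=0$ and

$$
\mathcal M_n=\mathcal R(\mathcal V\mathcal W_{n-1}+\mathcal H\mathcal W_{n-2}),\qquad
\mathcal L_0\mathcal W_n=\sum_{j=2}^n\mathcal W_{n-j}\mathcal M_j-\mathcal V\mathcal W_{n-1}-\mathcal H\mathcal W_{n-2}. \tag{20}
$$

These equations determine all coefficients, since $\mathcal L_0$ is invertible on the kernel of $\mathcal R$.

With $B=H_{\rm NH}^{-1}V_+$, the first-order solution is $\mathcal W_1\rho=-B\rho-\rho B^\dagger$. Then

$$
\mathcal V\mathcal W_1\rho=i(V_-B\rho-\rho B^\dagger V_+)+i(H_{\rm NH}\sigma-\sigma H_{\rm NH}^\dagger),\qquad \sigma=B\rho B^\dagger .
$$

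The last term equals $\sum_kL_k\sigma L_k^\dagger-\mathcal L_0\sigma$. Applying $\mathcal R$ we find

$$
\mathcal M_2\rho=-i(h-V_-B)\rho+i\rho(h-V_-B)^\dagger+\sum_kL_kB\rho B^\dagger L_k^\dagger .
$$

Since $\sum_kB^\dagger L_k^\dagger L_kB=-i(V_-B-B^\dagger V_+)$, this says that $\epsilon^2\mathcal M_2=\mathcal L_{\rm RS}$.

We now apply the Proposition to $\mathcal K=\mathcal M/\eta$ and set $\mathcal L_{\rm eff}=\eta\mathcal K'$. Then $\mathcal L_{\rm eff}-\mathcal L_{\rm RS}=\eta[\mathcal K'-\mathcal K'(0)]$ is a Lindblad generator of order $\epsilon^4$. This completes the proof of the main result.

The first new term is particularly simple if $\mathcal M_2$ has no nonzero imaginary eigenvalue. Let $\mathcal R_1$, $\mathcal J_1$, and $\Lambda_1$ be the maps of Eqs. (6) and (11) for $\mathcal M_2$. The slow generator of $\mathcal K$ is then $\eta\,\mathcal R_1\mathcal M_4\mathcal J_1+O(\eta^2)$, and Eq. (17) gives

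$$
\mathcal L_{\rm eff}=\mathcal L_{\rm RS}+\epsilon^4\Lambda_1(\mathcal R_1\mathcal M_4\mathcal J_1)+O(\epsilon^6). \tag{21}
$$

By Step 1, $\mathcal R_1\mathcal M_4\mathcal J_1$ is a Lindblad generator even when $\mathcal M_4$ is not.

### F. Example: Four transitions with a common decay channel

Consider four resonantly driven transitions $|g_m\rangle\leftrightarrow|e_m\rangle$, $m=0,\dots,3$, with $H_g=H_e=0$ and

$$
\epsilon V_+=\sum_mu_m|e_m\rangle\langle g_m|,\qquad L=\sum_m\sqrt{\gamma_m}\,\omega^m|g_m\rangle\langle e_m|,\qquad \omega=e^{2\pi i/3}.
$$

We choose the linewidths $\gamma_0=\gamma_1=\gamma_2=\gamma$ and $\gamma_3=\gamma'\ne\gamma$. The couplings are $u_m=\frac12\sqrt{\Gamma\gamma_m}$ with $\Gamma=\epsilon^2\gamma$. Equation (2) gives

$$
H_{\rm RS}=0,\qquad L_{\rm RS}=i\sqrt\Gamma\sum_m\omega^m|g_m\rangle\langle g_m| .
$$

Since $\omega^3=1$, these operators conserve the coherence between $|g_0\rangle$ and $|g_3\rangle$.

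In the full dynamics, each pair $(m,n)$ has four matrix elements which evolve among themselves. We denote them by

$$
\langle g_m|\rho|g_n\rangle=x_1,\quad \langle e_m|\rho|g_n\rangle=-ix_2,\quad \langle g_m|\rho|e_n\rangle=ix_3,\quad \langle e_m|\rho|e_n\rangle=x_4 .
$$

With $z=\omega^{m-n}$ they obey

$$
\begin{aligned}
\dot x_1&=-u_mx_2-u_nx_3+z\sqrt{\gamma_m\gamma_n}\,x_4,\\
\dot x_2&=u_mx_1-u_nx_4-\tfrac12\gamma_mx_2,\\
\dot x_3&=u_nx_1-u_mx_4-\tfrac12\gamma_nx_3,\\
\dot x_4&=u_nx_2+u_mx_3-\tfrac12(\gamma_m+\gamma_n)x_4 .
\end{aligned}
$$

Hence $\mathcal M$ is diagonal in the basis $|g_m\rangle\langle g_n|$, and its entry is the slow eigenvalue $\lambda=O(\Gamma)$ of this system.

We set $\dot x_j=\lambda x_j$ and $x_1=1$, and abbreviate $q=\gamma_m/\gamma_n+\gamma_n/\gamma_m$. Solving the last three equations gives, up to $O(\Gamma^3)$,

$$
u_mx_2+u_nx_3=\Gamma-\Gamma\Big(\lambda+\frac\Gamma2\Big)\Big(\frac1{\gamma_m}+\frac1{\gamma_n}\Big),\qquad
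\sqrt{\gamma_m\gamma_n}\,x_4=\Gamma-\Gamma\,\frac{2\lambda(q+1)+\Gamma q}{\gamma_m+\gamma_n}.
$$

The first equation then yields

$$
\lambda_{mn}=\Gamma(z-1)-\frac{\Gamma^2}{\gamma}(3z^2-4z+1)+O(\Gamma^3)\qquad(m,n\le2), \tag{22}
$$

$$
\lambda_{03}=-\gamma_\phi+O(\Gamma^3),\qquad \gamma_\phi=\frac{\Gamma^2(\gamma-\gamma')^2}{2\gamma\gamma'(\gamma+\gamma')}. \tag{23}
$$

By Eq. (23), the coherence $|g_0\rangle\langle g_3|$ eventually disappears. The worst-case error of the second-order operators is therefore at least one for every sufficiently small $\epsilon>0$.

The recursion repairs this in one further step. The algebra which survives $\mathcal L_{\rm RS}$ has a $2\times2$ block for $|g_0\rangle,|g_3\rangle$ and two scalar blocks. Its leading evolution is dephasing at the rate $\gamma_\phi$, after which only the four conserved populations remain. Equation (11) thus adds the single Lindblad operator

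$$
L_\phi=\sqrt{\gamma_\phi/2}\;\big(|g_0\rangle\langle g_0|-|g_3\rangle\langle g_3|\big).
$$

Together, $L_{\rm RS}$ and $L_\phi$ describe the system to $O(\epsilon^2)$ at all times.

#### 1. Optimality of the error bound

The term $-3z^2$ in Eq. (22) describes double jumps with a negative rate. To detect it we introduce the linear functional

$$
f(\mathcal N)=\sum_{m,n=0}^2\omega^{-2(m-n)}\,\langle g_m|\,\mathcal N\big(|g_m\rangle\langle g_n|\big)\,|g_n\rangle .
$$

Since $\sum_{m=0}^2\omega^{-2m}=0$, only the jump terms of a Lindblad generator contribute. For Lindblad operators $A_k$ we get

$$
f(\mathcal N)=\sum_k\Big|\sum_{m=0}^2\omega^{-2m}\langle g_m|A_k|g_m\rangle\Big|^2\ge0 . \tag{24}
$$

In contrast, Eq. (22) gives $f(\mathcal M/\Gamma)=-27\epsilon^2+O(\epsilon^4)$. For small $\epsilon$, neither $\mathcal M$ nor any truncation of it at fourth or higher order is of Lindblad form.

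We now show that no Lindblad generator reaches an error $o(\epsilon^2)$, even if the initial and final states may be corrected. Suppose that along a sequence $\epsilon\to0$ there are Lindblad generators $\mathcal L'$ and time-independent linear maps $\mathcal S_1,\mathcal S_2={\rm id}+O(\epsilon^2)$ with

$$
\Phi_t=\mathcal S_1e^{t\mathcal L'}\mathcal S_2+o(\epsilon^2).
$$

By Eqs. (18) and (19), there are then maps $\mathcal X,\mathcal Y={\rm id}+O(\epsilon^2)$ such that

$$
e^{t\mathcal L'}=\mathcal Xe^{t\mathcal M}\mathcal Y+o(\epsilon^2)+O(\epsilon^2e^{-ct}).
$$

Put $\mathcal K=\mathcal M/\Gamma$, which is bounded, and $\mathcal N=\mathcal L'/\Gamma$. Integrating against $\Gamma e^{-y\Gamma t}dt$ for $y=1,2$ gives

$$
(y-\mathcal N)^{-1}=\mathcal X(y-\mathcal K)^{-1}\mathcal Y+o(\epsilon^2).
$$

The first term on the right has a bounded inverse, so

$$
y-\mathcal N=\mathcal Y^{-1}(y-\mathcal K)\mathcal X^{-1}+o(\epsilon^2).
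$$

Subtracting the equations for $y=1$ and $y=2$ shows that $\mathcal Y^{-1}=\mathcal X+o(\epsilon^2)$. Therefore

$$
\mathcal N=\mathcal K+[\mathcal X-{\rm id},\mathcal K]+o(\epsilon^2).
$$

The functional $f$ involves only diagonal entries in the basis $|g_m\rangle\langle g_n|$. These vanish for the commutator, because $\mathcal K$ is diagonal. We obtain $f(\mathcal N)=-27\epsilon^2+o(\epsilon^2)$, which contradicts Eq. (24). The order in Eq. (4) is therefore optimal.

## IV. Extensions of the effective operator formalism

### A. Several fields

Fields with commensurate frequencies produce a continuous drive $V_+(t)$ of some period $\tau$. *For $H_0=0$, Eqs. (3) and (4) hold for every such drive, with a time-independent $\mathcal L_{\rm eff}$.*

Let $\mathcal U_t$ be the full propagator, which is analytic in $\epsilon$. At $\epsilon=0$, the map $\mathcal U_\tau$ is the identity on the range of $\mathcal E$, and its other eigenvalues lie strictly inside the unit circle. Let $\mathcal E_\epsilon$ be the spectral projection of $\mathcal U_\tau$ onto the eigenvalues near one, and define $\mathcal W$ by Eq. (7).

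Then $\mathcal U_\tau\mathcal W=\mathcal W\mathcal Q$ with $\mathcal Q=\mathcal R\,\mathcal U_\tau\mathcal W$, and the powers $\mathcal Q^n=\mathcal R\,\mathcal U_\tau^n\mathcal W$ are bounded. For $t=n\tau+s$ with $0\le s<\tau$, we have

$$
\Phi_t=(\mathcal P\,\mathcal U_s\mathcal W)\,\mathcal Q^n\,(\mathcal R\mathcal E_\epsilon\mathcal J)+\mathcal P\,\mathcal U_s\,\mathcal U_\tau^n({\rm id}-\mathcal E_\epsilon)\mathcal J .
$$

As in Sec. III E, the map $\mathcal Q$ and the two factors beside $\mathcal Q^n$ are even in $\epsilon$ and equal ${\rm id}+O(\epsilon^2)$. The last term is even and vanishes at $\epsilon=0$. It is given by a contour integral inside the unit circle, so it is $O(\epsilon^2)$ uniformly in $n$ and $s$.

With $\mathcal M=\tau^{-1}\log\mathcal Q=O(\epsilon^2)$ we obtain $\Phi_t=e^{t\mathcal M}+O(\epsilon^2)$. Replacing $\mathcal P$ by $\mathcal R$ shows that $\mathcal M$ is nearly physical in $\eta=\epsilon^2$, and the Proposition applies.

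### B. A bound independent of the system

The constants in Eq. (4) depend on the system, and could be large when effective rates or frequencies nearly coincide. The existence of an accurate Lindblad equation is not affected by such coincidences.

*For every $d$ and $\kappa>0$ there is a $\xi_0>0$ with the following property. Every system with $d$ ground states, $\sum_kL_k^\dagger L_k\ge\gamma P_e$, and $\xi\equiv\epsilon\|V_+\|/\gamma<\xi_0$ has a ground-state Lindblad generator with*

$$
\left\|e^{t\mathcal L}\mathcal J-\mathcal Je^{t\mathcal L_{\rm eff}}\right\|\le\kappa\qquad\text{for all }t\ge0 . \tag{25}
$$

The threshold $\xi_0$ does not depend on $H_g$, on $H_e$, or on the number of excited states.

We first construct the slow generator with explicit bounds. We now include all of $\mathcal H_g=-i[H_g,\cdot\,]$ in $\mathcal L_0$. With $O_t=e^{-iH_gt}P_g+e^{-iH_{\rm NH}t}P_e$,

$$
e^{t\mathcal L_0}\rho=O_t\rho O_t^\dagger+\int_0^te^{(t-s)\mathcal H_g}\sum_kL_kO_s\rho O_s^\dagger L_k^\dagger\,ds .
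$$

The nondecaying part $e^{t\mathcal L_0}\mathcal E\rho$ is obtained by keeping the ground block of the first term and extending the integral to infinity. The difference consists of two off-diagonal blocks, each of norm at most $e^{-\gamma t/2}$, together with the excited block and the tail of the integral. The last two are completely positive maps of norm at most $e^{-\gamma t}$. Thus

$$
\|e^{t\mathcal L_0}({\rm id}-\mathcal E)\|\le4e^{-\gamma t/2}.
$$

Consider the equation

$$
\mathcal X=\int_0^\infty e^{t\mathcal L_0}({\rm id}-\mathcal E)({\rm id}-\mathcal X\mathcal R)\,\epsilon\mathcal V\,(\mathcal J+\mathcal X)\,e^{-t\mathcal H_g}\,dt .
$$

We have $\|\epsilon\mathcal V\|\le2\xi\gamma$. On the ball $\|\mathcal X\|\le1$, the norm and the Lipschitz constant of the right-hand side are therefore at most $64\xi$. For $\xi<1/64$ there is a solution with $\|\mathcal X\|\le64\xi$ and $\mathcal R\mathcal X=0$.

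Set $\mathcal W=\mathcal J+\mathcal X$. Integrating the time derivative of the integrand gives

$$
\mathcal L_0\mathcal X-\mathcal X\mathcal H_g=-({\rm id}-\mathcal W\mathcal R)\,\epsilon\mathcal V\mathcal W .
$$

This is the relation $\mathcal L\mathcal W=\mathcal W\mathcal M$ with $\mathcal M=\mathcal H_g+\epsilon\mathcal R\mathcal V\mathcal W$. It follows that

$$
\|e^{t\mathcal M}-\mathcal Re^{t\mathcal L}\mathcal J\|\le64\xi,\qquad \|e^{t\mathcal L}\mathcal J-\mathcal Je^{t\mathcal M}\|\le192\xi . \tag{26}
$$

Suppose that Eq. (25) failed for a sequence of systems with $\xi\to0$. By Eq. (26), this would contradict the following version of the Proposition.

*If $e^{t\mathcal K_n}$ lies within $o(1)$ of the channels on a fixed algebra, then along a subsequence there are Lindblad generators with $e^{t\mathcal K_n'}=e^{t\mathcal K_n}+o(1)$. If all $\mathcal K_n$ commute with a fixed space $\mathfrak t$, the $\mathcal K_n'$ can be chosen to do so as well.*

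The proof is the induction of Sec. III D, with three changes.

1. In Step 1, we are done if $\mathcal K_n=\mathcal T_n$ infinitely often. Otherwise we divide $\mathcal K_n-\mathcal T_n$ by its norm and pass to a convergent subsequence. The limit $\mathcal G$ is a nonzero Lindblad generator orthogonal to $\mathfrak t$.

2. Equations (8) and (10) and Step 2 hold with $o(1)$ in place of $O(\eta)$, because the contour integrals depend continuously on the generator.

3. In Step 3 we replace $\mathcal M'(0)$ by $\mathcal M_\infty=\mathcal R\mathcal G\mathcal J=\lim\mathcal M_n$. This generator has no decaying modes and is Hamiltonian by (iii), so $\mathcal M_n'-\mathcal M_\infty$ is a Lindblad generator. Integrating $e^{t\mathcal M_n'}-e^{t\mathcal M_n}=o(1)$ against $e^{-t}dt$ gives $(1-\mathcal M_n')^{-1}\to(1-\mathcal M_\infty)^{-1}$, and hence $\mathcal M_n'\to\mathcal M_\infty$. Since $\bar\Lambda$ is linear, the generators (17) converge to $\mathcal G$.

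The rest of Step 3 is unchanged, which proves Eq. (25). This argument does not give the dependence of $\xi_0$ on $\kappa$.

### C. General formalism

The Proposition makes no use of a division into ground and excited states. Let $\mathcal L(\epsilon)$ be any finite-dimensional analytic family which is of Lindblad form for $\epsilon\ge0$. Let $\mathcal E=\mathcal J\mathcal R$ and $\mathcal B$ belong to $\mathcal L(0)$. The slow generator is nearly physical by Eq. (8), so the Proposition and Eq. (10) give the following statement.

*There is a layered Lindblad generator $\mathcal L_{\rm eff}(\epsilon)$ on $\mathcal B$ such that, uniformly in $t\ge0$,*

$$
e^{t\mathcal L(\epsilon)}=\mathcal J\,e^{t\mathcal L_{\rm eff}(\epsilon)}\,\mathcal R+e^{t\mathcal L(0)}({\rm id}-\mathcal E)+O(\epsilon). \tag{27}
$$

The second term is the unperturbed transient and decays exponentially. In the first term, the reduction, the reduced evolution, and the reconstruction are all channels. This covers, for example, the elimination of a finite-dimensional subsystem at nonzero temperature and strong-damping limits with persistent oscillations.

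## V. Comparison to other methods

For $H_0=0$, our generator agrees with that of Reiter and Sørensen [1] at second order. If their equation relaxes to a unique state, the recursion stops at once and Eq. (4) holds for the operators (2) themselves. This simple case is analogous to the long-time results of Refs. [9,10], which rely on a gap of the approximate generator. We need no such condition.

The closest earlier quantum result is the eternal adiabaticity of Burgarth et al. [4]. Section III B is essentially their construction, restricted to the slow modes. Their generator is similar to the exact one and need not be of Lindblad form. The no-go results of Refs. [4,5] concern generators which reproduce the spectrum exactly or order by order. Equations (4) and (27) show that accuracy at all times does not require this. Section III F turns the obstruction into a lower bound, which our construction attains up to a constant.

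Grigoletto et al. [7] obtain a Lindblad generator on the algebra $\mathcal B$ of Eq. (27), with finite-time error bounds. Li, Lin, and Ragone [8] construct a reduced channel from any almost idempotent channel with a bounded number of slow modes. They need no perturbative reference system, but their bounds grow linearly with the number of time steps. In the perturbative setting, Eqs. (25) and (27) remove the growth in time while keeping complete positivity.

The idea of treating successive time scales goes back to Kato's reduction process [14]. Coderch et al. and Rohlicek and Willsky [15] used hierarchies of generators to approximate classical Markov chains uniformly in time, and their work is the closest classical counterpart of our Proposition. A hierarchy of dissipative projections is also outlined in Ref. [6], and Step 2 is an all-order form of the secular approximation [16].

Classical continuous-time chains have no undamped oscillations, whereas a quantum system may oscillate many times before it decays. What we add is the combination of the unitary and dissipative steps with the exact, symmetric lift of Eqs. (11) and (14). It preserves these oscillations and merges the whole hierarchy into one Lindblad equation.

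## VI. Conclusion and outlook

We have shown that the ground states of a weakly driven, finite-dimensional open system always admit a Lindblad equation which is accurate at all times. Its error is of second order in the drive, and this order cannot be improved in general. The additional effective operators identify the slow processes which limit stored coherences and select among degenerate steady states, so they may be useful in dissipative state engineering.

We have not estimated the constant in Eq. (4), and we do not know whether it can be chosen to depend only on $d$ when the drive is measured in units of the decay rate. Infinite-dimensional and many-body systems, where the recursion need not terminate, also remain open.
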